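\documentclass{lmcs}
\pdfoutput=1
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,framed,hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SA}{\mathcal{A}}
\newcommand{\SB}{\mathcal{B}}
\newcommand{\SM}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Hypo}{\mathcal{H}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\FOC}{\mathsf{FOC}}
\newcommand{\FOCN}{\mathsf{FOCN}}
\newcommand{\AW}{\mathsf{AW}[*]}
\newcommand{\Pex}{\mathsf{P}_{\exists}}
\newcommand{\cbr}{c_{\mathrm{br}}}
\newcommand{\cbw}{c_{\mathrm{bw}}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\sdiff}{\mathbin{\triangle}}
\newcommand{\LearnERM}{\textup{\textsc{FOCN-Learn-ERM}}}
\newcommand{\LearnPAC}{\textup{\textsc{FOCN-Learn-PAC}}}
\DeclareMathOperator{\tp}{tp}
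\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Rep}{Rep}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[A Dichotomy for First-Order Logic with Counting]{A Dichotomy for Learning and Evaluating First-Order Logic with Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We determine on which classes of finite relational structures the concepts definable in the first-order logic with counting $\FOCN$ can be learned efficiently, in the framework of Grohe and Tur\'an. The known algorithms for the full logic require structures of small degree (van Bergerem, LICS~2019). Our classification covers the colourings of every class of structures, with relations of any arity and with no assumption of sparsity or heredity. The deciding quantity is the number of counting types of bounded rank that a colouring can realise.

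If this number is $n^{o(1)}$, then agnostic PAC learning takes time $n^{o(1)}$ after a polynomial-time preprocessing, and model checking for the counting logic $\FOC$ is fixed-parameter tractable. Otherwise, learning needs $n^{\Omega(1)}$ examples on infinitely many structures, and model checking is not fixed-parameter tractable under the non-uniform Exponential Time Hypothesis. Thus, statistical learnability and computational tractability have the same limit. The main step is a decomposition theorem with polynomial bounds: every structure whose colourings have few types is described by a graph of small degree with few labels. For hereditary classes, the limit is mutual algebraicity. Beyond it, model checking on hereditary graph classes is $\AW$-hard even without colours.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The subject of this paper is supervised learning over a relational database. A learner sees tuples of database entries, each marked as positive or negative, and has to find a rule that predicts the marks of further tuples. Grohe and Tur\'an~\cite{GT04} proposed to write such rules as logical formulas. In their framework, the database is a finite relational structure $\SA$, the \emph{background structure}, and the instances are $k$-tuples of its elements. A formula $\phi(\bar x,\bar y)$ and a tuple $\bar w$ of \emph{parameters} define the \emph{concept} that accepts $\bar v$ if $\SA\models\phi[\bar v,\bar w]$. In \emph{agnostic probably approximately correct (PAC) learning}, the examples come from an unknown distribution, and the learner should find a hypothesis that is nearly as accurate as the best concept.

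Database queries often count. The logic $\FOCN$ of Kuske and Schweikardt~\cite{KS17} models this by adding counting terms, arithmetic, numerical predicates, and number variables to first-order logic $\FO$. Its fragment without number variables is called $\FOC$. Building on work of Grohe and Ritzert~\cite{GR17} for $\FO$, van Bergerem~\cite{vB25} gave sublinear-time learning algorithms for $\FOCN$. They find consistent hypotheses on structures of size $n$ and polylogarithmic degree, and they PAC-learn on structures of degree at most $(\log\log n)^c$, for a suitable constant $c$.

These results raise the question of where exactly learning with counting is feasible. Small degree cannot be the whole answer, since complementing a graph does not change its definable concepts. The following example points to a different quantity.

\begin{exa}
\label{exa:forum}
Let $\SA$ represent a discussion forum. Its elements are threads and posts, and $\mathrm{In}(z,x)$ says that the post $z$ belongs to the thread $x$. A unary relation $\mathrm{Fl}$, also called a \emph{colour}, marks the flagged posts. For every finite set $S$ of numbers, there is an $\FOC$ formula without nested quantifiers which says that
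\[\#(z).\bigl(\mathrm{In}(z,x)\land\mathrm{Fl}(z)\bigr)\in S.\]
Suppose there are $s$ threads with $s$ posts each. We can place the flags so that all threads have different counts. Then every set of threads is a concept, and a learner needs $\Omega(s)$ examples. In contrast, suppose that no thread has more than $s$ posts. Then, with any fixed number of colours, there are only $s^{\bigO(1)}$ kinds of threads that formulas can tell apart, however large the forum is.
\end{exa}

We turn this into a parameter of arbitrary structures. Two elements have the same \emph{$q$-type} if no formula with at most $q$ nested counting quantifiers distinguishes them. The \emph{type number} $\tau_q(\SA)$ is the largest number of $q$-types of elements in an expansion of $\SA$ by $q$ colours. A class $\CC$ has \emph{few types} if, for every fixed $q$, the $n$-element structures $\SA\in\CC$ satisfy $\tau_q(\SA)\le n^{o(1)}$.

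\subsection{Our Contributions}

We show that this condition marks the limit both for learning and for evaluating formulas. Learning problems are always considered for a fixed number of colours, instances and parameter tuples of fixed length, and formulas of bounded binding rank and width, as in~\cite{vB25}. The definitions are given in Sections~\ref{sec:prelim}--\ref{sec:problems}.

\begin{thm}
\label{thm:main}
Let $\sigma$ be a relational signature and let $\CC$ be any class of $\sigma$-structures. The following are equivalent.
\begin{enumerate}
\item $\CC$ has few types.
\item On colourings of structures from $\CC$, the $\FOCN$-definable concepts can be PAC-learned from $n^{o(1)}$ examples, with no limit on the running time.
\item They can be agnostically PAC-learned in time $n^{o(1)}\cdot(1/\epsilon+\log(1/\delta))^{\bigO(1)}$, after a preprocessing in time $\bigO(n^c)$, where $c$ depends only on $\sigma$.
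\item Every $\FOC$ formula has VC dimension $o(\log n)$ on colourings of structures from $\CC$.
\end{enumerate}
If these conditions hold, then $\FOC$ model checking is fixed-parameter tractable on colourings of structures from $\CC$. If they fail, then it is not, assuming the non-uniform Exponential Time Hypothesis.
\end{thm}

The hardness statement only uses the comparison of numbers as a numerical predicate. All of the bounds come from statements about single structures. On every structure, our algorithms run in time polynomial in a type number after the preprocessing. Conversely, one formula encodes all graphs with up to $\sqrt{\tau_q(\SA)}$ vertices in colourings of $\SA$.

The lower bounds, proved in Section~\ref{sec:many}, use known techniques. The difficulty lies in the converse: a bound on the number of types gives no apparent way of finding the types faster than in time $n^{\Omega(q)}$. In Section~\ref{sec:decomposition}, we therefore prove a decomposition theorem. For every structure $\SA$, we compute a graph $H$ and a labelling of the short tuples that are connected in $H$, such that the labels determine all relations of $\SA$. The degree of $H$ and the number of labels are polynomial in $\tau_p(\SA)$, where $p$ depends only on $\sigma$. Moreover, $H$ and the labels are definable in a colouring of $\SA$. In Section~\ref{sec:few}, we derive the algorithms from this.

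For hereditary classes, the classification takes a simpler form, which we prove in Section~\ref{sec:hereditary}. A class has \emph{structurally bounded degree} if its members have such labelled graphs with bounded degree and boundedly many labels. This is the finite counterpart of mutual algebraicity in model theory.

\begin{thm}
\label{thm:main-hereditary}
A hereditary class $\CC$ of $\sigma$-structures has few types if and only if it has structurally bounded degree. In this case, the terms $n^{o(1)}$ and $o(\log n)$ in Theorem~\ref{thm:main} can be replaced by constants.

If $\CC$ is a hereditary class of graphs that does not have structurally bounded degree, then already on $\CC$ itself, without colours, $\FOC$ model checking is $\AW$-hard and some $\FOC$ formula has unbounded VC dimension.
\end{thm}

Unlike the algorithms of~\cite{GR17,vB25}, ours have a preprocessing phase. This cannot be avoided in general. The graphs used in~\cite[Section~3]{vB25} to rule out sublinear-time learning have structurally bounded degree, so they lie on the tractable side of our classification.

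\subsection{Related Work}

For $\FO$, the limit of tractable model checking is known on hereditary graph classes. Grohe, Kreutzer, and Siebertz~\cite{GKS17} treated nowhere dense classes, and Dreier, M\"ahlmann, and Toru\'nczyk~\cite{DMT24,DMT26} recently proved that the limit is monadic dependence. Their algorithm, like ours, has a running time governed by the number of realised types. Theorem~\ref{thm:main-hereditary} is the corresponding dichotomy for $\FOC$. Learning $\FO$-definable concepts on nowhere dense classes is studied in~\cite{vBGR22}, and learning after a preprocessing phase goes back to~\cite{GLR17}.

For $\FOC$, model checking is fixed-parameter tractable on classes of bounded degree~\cite{KS17}, but $\AW$-hard on strings and on trees of height three~\cite{GS18}. Later work has concentrated on fragments. The fragment $\FOC_1$ is tractable and has bounded VC dimension on nowhere dense classes~\cite{GS18,vBS25}. Van Bergerem, Lange, and Schweikardt~\cite{vBLS26} study a larger, clique-guarded fragment. They also give a PAC-learning algorithm for $\FOC$ on classes of bounded degree and further examples of hard classes. We are not aware of an earlier classification for the full logic, even for hereditary graph classes.

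Mutual algebraicity was studied by Laskowski~\cite{Las13}. Laskowski and Terry~\cite{LT20} characterised it by arrays, and Braunfeld and Laskowski~\cite{BL22} characterised it by the equivalence relations definable in colourings. Our decomposition theorem is modelled on this theory. In particular, defining generic behaviour by a majority vote and proving its symmetry by double counting are ideas that appear in~\cite{LT20}. Those results concern infinite structures and provide no polynomial bounds. We use~\cite{LT20} as a black box only in Section~\ref{sec:hereditary}. Graph classes of structurally bounded degree, and their decomposition in polynomial time, are due to Gajarsk\'y et al.~\cite{GHOLR20}. Closure under colourings was used in lower bounds for monadic second-order logic by Kreutzer and Tazari~\cite{KT10}.

\section{Preliminaries}
\label{sec:prelim}

We write $[m]$ for $\{1,\dots,m\}$ and $X\sdiff Y$ for the symmetric difference of two sets. Logarithms are binary. A \emph{subtuple} may omit, reorder, and repeat entries.

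\subsection{Relational Structures}

Throughout, $\sigma$ is a finite signature of relation symbols of positive arity, and $a\ge2$ is an upper bound on the arities. Structures are finite unless stated otherwise, and we disregard structures with fewer than two elements. The universe of the structure $\SA$ under discussion is $U$, and $n=\abs{\SA}=\abs U$. A \emph{colouring} of $\SA$ with $c$ colours is an expansion of $\SA$ by $c$ unary relations, which may overlap. A class is \emph{hereditary} if it is closed under isomorphisms and induced substructures. Graphs are undirected and loop-free unless they are called directed.

Let $H$ be a graph on $U$. Two tuples \emph{touch} in $H$ if they share an entry or an edge joins an entry of one to an entry of the other. A sequence of tuples is \emph{$H$-separated} if no two of them touch. A non-empty tuple is \emph{$H$-connected} if its entries induce a connected subgraph. The connected components of the subgraph induced by a tuple partition its positions, and we call the resulting subtuples its \emph{$H$-components}.

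\subsection{Logics}

Fix a collection $\PP$ of numerical predicates, that is, relations on $\ZZ$. We assume that $\PP$ contains $\Pex=\{1,2,\dots\}$. The logic $\FOCN$~\cite{KS17} extends $\FO$ as follows. \emph{Counting terms} are built by addition and multiplication from integers, number variables, and terms $\#\bar x.\phi$, which count the tuples $\bar x$ that satisfy $\phi$. Applying a predicate from $\PP$ to counting terms gives a formula, and number variables can be quantified. The range of these quantifiers plays no role here. The logic $\FOC$ is the fragment without number variables. With $\Pex$, we can express $=$, $\le$, and $<$ between terms.

The \emph{binding rank} of a formula is the nesting depth of the constructs $\exists x$ and $\#\bar x$ for structure variables. Its \emph{binding width} is the largest number of variables bound by one such construct.

\subsection{Complexity Measures}

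We use random-access machines with words of logarithmic length under the uniform-cost measure. As in~\cite{KS17,vB25}, numerical predicates are evaluated by an oracle. Our lower bounds hold for $\PP=\{\Pex\}$, where no oracle is needed.

\emph{Model checking} asks whether a given structure satisfies a given sentence $\phi$. It is \emph{fixed-parameter tractable} if a single algorithm solves it in time $f(\phi)\cdot n^c$ for a function $f$ and a constant $c$. As in~\cite{DMT26}, we do not require $f$ to be computable. Model checking for $\FO$ on graphs is $\AW$-complete~\cite{FG06}.

By the \emph{non-uniform Exponential Time Hypothesis}, we mean the following statement. There is a $\gamma>0$ such that, for all sufficiently large $s$, every Boolean circuit that decides the satisfiability of 3-CNF formulas with $s$ variables has size at least $2^{\gamma s}$. A formula is given by one input bit for every possible clause.

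\section{Types of First-Order Logic with Counting}
\label{sec:types}

We work with a semantic notion of types, which corresponds to Hella's bijective games~\cite{Hel96}. For a tuple $\bar v$ over $\SA$, let $\tp_0^\SA(\bar v)$ be its \emph{atomic type}, that is, the set of atomic formulas, including equalities, that it satisfies. Let
\[\tp_{q+1}^\SA(\bar v)=\Bigl(\tp_q^\SA(\bar v),\ \{\!\{\tp_q^\SA(\bar vw)\mid w\in U\}\!\}\Bigr),\]
where double braces denote a multiset. We call $\tp_q^\SA(\bar v)$ the \emph{$q$-type} of $\bar v$ and write $\bar v\equiv_q\bar v'$ if two tuples have the same $q$-type. A relation or function on tuples is \emph{$q$-invariant} in $\SA$ if it is constant on the classes of $\equiv_q$.

\begin{lem}
\label{lem:basic}
The following holds in every structure $\SA$.
\begin{enumerate}
\item If $\bar v\equiv_q\bar v'$, then corresponding subtuples have the same $q$-type.
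\item If $\bar v\equiv_{q+j}\bar v'$, then there is a bijection $\pi$ of $U^j$ with $\bar v\bar w\equiv_q\bar v'\pi(\bar w)$ for all $\bar w$.
\item For fixed values of the number variables, every $\FOCN$ formula or term of binding rank at most $\cbr$ and binding width at most $\cbw$ is $(\cbr\cdot\cbw)$-invariant.
\item Every $q$-type $\theta$ is defined in $\SA$ by an $\FOC$ formula $\chi_\theta$ of binding rank at most $q$ and binding width at most $1$.
\item If $\SB$ has universe $U$ and all its relations are $p$-invariant in $\SA$, then $\equiv_{p+q}$ in $\SA$ refines $\equiv_q$ in $\SB$.
\end{enumerate}
\end{lem}

\begin{proof}
Item~(2) is the definition applied $j$ times. Items~(1) and~(5) follow from it by induction on $q$, where the base case of~(5) uses~(1). Item~(3) follows by structural induction, using~(1) and~(2) at each construct $\exists x$ or $\#\bar x$. For~(4), atomic types are conjunctions of literals. If $\theta=(\theta',M)$, then $\chi_\theta(\bar x)$ is the conjunction of $\chi_{\theta'}(\bar x)$ and the equations $\#(y).\chi_\eta(\bar x,y)=m_\eta$, for all types $\eta$ that occur in $M$, with $m_\eta$ their multiplicities. This suffices because the multiplicities sum to $n$.
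\end{proof}

We will use items~(1) and~(2) without further mention. In particular, quantifying or counting over $j$ entries of a $q$-invariant relation gives a $(q+j)$-invariant result.

\begin{defi}
For $q\ge1$, the \emph{type number} $\tau_q(\SA)$ is the maximum, over all colourings of $\SA$ with $q$ colours, of the number of $q$-types of elements. A class $\CC$ has \emph{few types} if, for all $q\ge1$ and $\epsilon>0$, all sufficiently large $\SA\in\CC$ satisfy $\tau_q(\SA)\le\abs\SA^\epsilon$.
\end{defi}

The type number is non-decreasing in $q$ and lies between $2$ and $n$. Examples of classes with few types are disjoint unions of stars or cliques of size $n^{o(1)}$, their complements, and graphs whose vertices have only $n^{o(1)}$ different neighbourhoods. In each case, a colouring has $n^{o(1)}$ orbits under automorphisms. Linear orders and arbitrary star forests do not have few types.

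The type number also controls tuples.

\begin{lem}
\label{lem:tuples}
In a colouring of $\SA$ with $c$ colours, the number of $q$-types of $k$-tuples, for $k\ge1$, is at most $\tau_{q+c+k}(\SA)^k$.
\end{lem}

\begin{proof}
We use induction on $k$, and the case $k=1$ is immediate. Choose a representative for each $(q+1)$-type of $k$-tuples. Every $(k+1)$-tuple has the same $q$-type as some $\bar vw$ where $\bar v$ is a representative. Fix $\bar v$ and mark its entries with $k$ new colours. The $(q+k)$-type of $w$ in this colouring determines the $q$-type of $\bar vw$. Hence, there are at most $\tau_{q+1+c+k}(\SA)^k\cdot\tau_{q+c+k}(\SA)$ types.
\end{proof}

\section{Learning Problems for FOCN}
\label{sec:problems}

Let $\sigma^+$ extend $\sigma$ by finitely many colours, let $k\ge1$, and let $\ell,\cbr,\cbw\in\NN$. Consider an $\FOCN$ formula $\phi(\bar x,\bar y,\bar\kappa)$ over $\sigma^+$ with $\abs{\bar x}=k$, $\abs{\bar y}=\ell$, and number variables $\bar\kappa$. On a $\sigma^+$-structure $\SA^+$, this formula, a tuple $\bar w\in U^\ell$, and a tuple $\bar n$ of integers define the function $h_{\phi,\bar w,\bar n}\colon U^k\to\{0,1\}$ that accepts $\bar v$ if $\SA^+\models\phi[\bar v,\bar w,\bar n]$. The \emph{concept class} $\Hypo^*$ consists of all these functions where $\phi$ has binding rank at most $\cbr$ and binding width at most $\cbw$. This is the concept class of~\cite{vB25}.

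A \emph{hypothesis} is a function $h_{\phi,\bar w}$, given by $\bar w\in U^\ell$ and an $\FOC$ formula $\phi(\bar x,\bar y)$ over $\sigma^+$ of binding rank at most $\cbr\cdot\cbw$ and binding width at most $1$. For $\cbw=1$, hypotheses thus belong to $\Hypo^*$. We write $\err_T(h)$ for the fraction of examples in a sequence $T$ that $h$ misclassifies, and $\err_\DD(h)$ for the probability that it misclassifies an example drawn from $\DD$. The first problem is empirical risk minimisation, which includes consistent learning.

\begin{framed}
\noindent$\LearnERM(\sigma^+,k,\ell,\cbr,\cbw)$
\begin{description}
\item[Input] $\sigma^+$-structure $\SA^+$, training sequence $T\in(U^k\times\{0,1\})^m$
\item[Task] Return a hypothesis $h$ with $\err_T(h)\le\err_T(h^*)$ for all $h^*\in\Hypo^*$.
\end{description}
\end{framed}

\begin{framed}
\noindent$\LearnPAC(\sigma^+,k,\ell,\cbr,\cbw)$
\begin{description}
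\item[Input] $\sigma^+$-structure $\SA^+$, numbers $\epsilon,\delta\in(0,1)$, access to independent examples from a distribution $\DD$ on $U^k\times\{0,1\}$
\item[Task] Return a hypothesis $h$ such that, with probability at least $1-\delta$, we have $\err_\DD(h)\le\err_\DD(h^*)+\epsilon$ for all $h^*\in\Hypo^*$.
\end{description}
\end{framed}

A preprocessing phase sees only $\SA^+$. Condition~(3) of Theorem~\ref{thm:main} refers to $\LearnPAC$ for all choices of $\sigma^+,k,\ell,\cbr,\cbw$. In condition~(2), we weaken the task: we fix $\epsilon=\delta=1/10$, assume that some concept has error $0$, and allow any function as output.

A class of functions \emph{shatters} a set if it realises all labellings of that set, and its \emph{VC dimension} is the largest size of a shattered set. The VC dimension of an $\FOC$ formula $\phi(\bar x,\bar y)$ in $\SA^+$ is that of $\{h_{\phi,\bar w}\mid\bar w\in U^\ell\}$. We need two standard facts.

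\begin{thmC}[{\cite[Theorems~5.1 and~6.8]{SB14}}]
\label{thm:vc}
Let $\Hypo$ be a finite class of Boolean functions of VC dimension $V$.
\begin{enumerate}
\item Minimising the training error over $\Hypo$ on $\bigO\bigl((V+\log(1/\delta))/\epsilon^2\bigr)$ examples yields, with probability at least $1-\delta$, a function whose error is within $\epsilon$ of the best in $\Hypo$.
\item For every learner that uses fewer than $V/2$ examples, there is a distribution on which some function in $\Hypo$ has error $0$, while the learner has error at least $1/8$ with probability at least $1/7$.
\end{enumerate}
\end{thmC}

\section{Decomposing Structures with Few Types}
\label{sec:decomposition}

In this section, we prove the decomposition theorem.

\begin{defi}
A \emph{skeleton} of a $\sigma$-structure $\SA$ consists of a graph $H$ on $U$ and a labelling $\lambda$ of the $H$-connected tuples of length at most $a$, with the following property. The atomic type of every tuple of length at most $a$ is determined by the partition of its positions into $H$-components and the labels of these components. The \emph{width} of the skeleton is the maximum of the degree of $H$ and the number of labels. A class has \emph{structurally bounded degree} if all its members have skeletons of width at most some constant.
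\end{defi}

\begin{thm}
\label{thm:decomposition}
For every $\sigma$, there are a constant $p$ and a polynomial-time algorithm that, given a $\sigma$-structure $\SA$, computes a colouring $\SA'$ with at most $p$ colours and a skeleton $(H,\lambda)$ of $\SA$ of width at most $\tau_p(\SA)^p$. The edge relation of $H$ and the labelling $\lambda$ are $p$-invariant in $\SA'$.
\end{thm}

The proof has two main steps. First, if many definable sets were pairwise far apart, then counting in a suitable new colour would produce many types. From this, we deduce that a tuple relates to almost all connected tuples in a way that depends only on the types involved. Second, we control the exceptions. Exceptions between two connected tuples are rare and become edges of $H$. Exceptions that need three or more tuples would behave like a Latin square, and we show that this, too, produces many types.

For the rest of the section, fix $\SA$ and an integer $t\ge2$. A \emph{$c$-frame} is a pair $(\SA',H)$, where $\SA'$ is a colouring of $\SA$ with at most $c$ colours, and $H$ is a graph on $U$ of degree at most $t^c$ whose edge relation is $c$-invariant in $\SA'$. A frame $(\SA'',H')$ \emph{extends} it if $\SA''$ expands $\SA'$ and $H'\supseteq H$. A $c_1$-frame and a $c_2$-frame have a common extension that is a $(c_1+c_2)$-frame, obtained by taking all colours and all edges.

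A \emph{block} of a $c$-frame $(\SA',H)$ is an $H$-connected tuple of length at most $c$. Every element occurs in $t^{\bigO(1)}$ blocks, so every block touches $t^{\bigO(1)}$ blocks. Here and below, $\bigO(1)$ hides constants that are independent of $\SA$ and $t$.

Let $Y$ be an $H$-separated set of blocks of length $j$. To \emph{mark} $Y$ means to add the colours $Y_1,\dots,Y_j$, where $Y_i$ is the set of $i$th entries of the members of $Y$. A block in $Y_1\times\dots\times Y_j$ has all its entries in a single member of $Y$, because it is connected, and so it equals this member. Thus, marking $Y$ makes it $c$-invariant.

The first lemma is an application of the Littlewood--Offord bound~\cite{Erd45} in its simplest case.

\begin{lem}
\label{lem:separate}
Let $\Omega$ be a set of tuples each of which touches at most $\mu$ members of $\Omega$ in $H$. Given $X_1,\dots,X_M\subseteq\Omega$ and $\Delta\in\NN$, we can compute in polynomial time an $H$-separated set $Y\subseteq\Omega$ such that, for all $i,j\in[M]$,
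\[\abs{X_i\sdiff X_j}\ge\mu M^6(2\Delta+1)^2\quad\Longrightarrow\quad\bigl\lvert\,\abs{X_i\cap Y}-\abs{X_j\cap Y}\,\bigr\rvert>\Delta.\]
\end{lem}

\begin{proof}
Let $L=M^4(2\Delta+1)^2$, and call $\{i,j\}$ \emph{far} if $\abs{X_i\sdiff X_j}\ge\mu M^2L$. We greedily build an $H$-separated set $W$ by adding $L$ tuples from $X_i\sdiff X_j$ for every far pair. This is possible because $W$ always has fewer than $M^2L$ members, which touch fewer than $\mu M^2L$ tuples.

Let $Y$ be a uniformly random subset of $W$. For a far pair, $\abs{X_i\cap Y}-\abs{X_j\cap Y}$ is a shifted binomial variable with at least $L$ fair trials. It takes each value with probability at most $L^{-1/2}$, so it lies in $[-\Delta,\Delta]$ with probability at most $M^{-2}$. The expected number of far pairs for which this happens is less than $1$. The same expectation, conditioned on any choices for some members of $W$, is a sum of binomial probabilities. Hence, the method of conditional expectations finds $Y$ in polynomial time.
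\end{proof}

In the next two lemmas, we assume $t\ge\tau_{c'}(\SA)$ for a constant $c'$. Each proof involves colourings, ranks, and tuple lengths that are bounded independently of $c'$, and $c'$ is chosen at the end to be large enough for all of them. By Lemma~\ref{lem:tuples}, the number of types is therefore $t^{\bigO(1)}$ in each colouring we consider, with an exponent that does not depend on $c'$.

\begin{lem}
\label{lem:generic}
For every $c\ge1$, there is a $c'\ge c$ such that the following holds if $t\ge\tau_{c'}(\SA)$. For every $c$-frame $(\SA',H)$ and all $j,k\in[c]$, there are an expansion $\SA''$ of $\SA'$ with at most $c'$ colours and a function $g$ such that, for every $\bar v\in U^k$, all but at most $t^{c'}$ blocks $\bar u$ of length $j$ satisfy
\[\tp_c^{\SA'}(\bar u\bar v)=g\bigl(\tp_{c'}^{\SA''}(\bar u),\tp_{c'}^{\SA''}(\bar v)\bigr).\]
\end{lem}

\begin{proof}
Let $\Omega$ be the set of blocks of length $j$, and let $\mu=t^{\bigO(1)}$ be as in Lemma~\ref{lem:separate}. For $\bar v\in U^k$ and a $c$-type $\theta$ of $(j+k)$-tuples in $\SA'$, let
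\[X(\theta,\bar v)=\{\bar u\in\Omega\mid\tp_c^{\SA'}(\bar u\bar v)=\theta\}.\]
We measure the distance between such sets by the size of their symmetric difference.

Let $Y\subseteq\Omega$ be $H$-separated. After marking $Y$, the number $\abs{X(\theta,\bar v)\cap Y}$ is determined by $\theta$ and the $(c+j)$-type of $\bar v$. So these numbers take at most $T=t^{\bigO(1)}$ values, where $T$ does not depend on $Y$. By Lemma~\ref{lem:separate} with $\Delta=0$, there are no $T+1$ sets $X(\theta,\bar v)$ of pairwise distance at least $D_0=\mu(T+1)^6$. Choose a maximal family of such sets of pairwise distance at least $D_0$, and call them \emph{centres}. There are at most $T$ centres, and every $X(\theta,\bar v)$ is within distance $D_0$ of one.

Apply Lemma~\ref{lem:separate} to the centres with $\Delta=2D_0$, and obtain $\SA''$ by marking the resulting set $Y$. Suppose $\bar v\equiv_{c+j}\bar v'$ in $\SA''$. For every $\theta$, the sets $X(\theta,\bar v)$ and $X(\theta,\bar v')$ contain equally many members of $Y$. For their centres, these numbers differ by at most $2D_0$, so the centres have distance less than $\mu T^6(4D_0+1)^2$. Hence, $X(\theta,\bar v)$ and $X(\theta,\bar v')$ have distance $t^{\bigO(1)}$. Summing over $\theta$ gives a $D_1=t^{\bigO(1)}$ such that
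\begin{equation}
\label{eq:close}
\bar u\bar v\equiv_c\bar u\bar v'\text{ in }\SA'\quad\text{for all but at most $D_1$ blocks }\bar u\in\Omega.
\end{equation}

For a class $P$ of $k$-tuples under $\equiv_{c+j}$ in $\SA''$, let $g(\bar u,P)$ be the value that $\tp_c^{\SA'}(\bar u\bar v')$ takes for more than half of the $\bar v'\in P$. If there is no such value, let it be a dummy symbol. Then $g(\bar u,P)$ depends only on $P$ and the $(c+j+k)$-type of $\bar u$ in $\SA''$. Fix $\bar v\in P$. If $\tp_c^{\SA'}(\bar u\bar v)\ne g(\bar u,P)$, then $\bar u$ is an exception to~\eqref{eq:close} for at least half of the $\bar v'\in P$. By double counting, there are at most $2D_1$ such blocks $\bar u$.
\end{proof}

We now remove the exceptions by enlarging the graph.

\begin{lem}
\label{lem:independent}
For all $m,c\ge1$, there is a $c'\ge c$ such that the following holds if $t\ge\tau_{c'}(\SA)$. Every $c$-frame $(\SA',H)$ is extended by a $c'$-frame $(\SA'',H')$ with this property: for $H'$-separated sequences $\bar s_1,\dots,\bar s_m$ of $H$-connected tuples of total length at most $c$, the type $\tp_c^{\SA'}(\bar s_1\cdots\bar s_m)$ is determined by the types $\tp_{c'}^{\SA''}(\bar s_1),\dots,\tp_{c'}^{\SA''}(\bar s_m)$.
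\end{lem}

\begin{proof}
We use induction on $m$. For $m=1$, there is nothing to prove, so let $m\ge2$. The property is preserved when the frame is extended further and $c'$ is increased. We may therefore fix the lengths of $\bar s_1,\dots,\bar s_m$. In this proof, \emph{block} always refers to the original frame $(\SA',H)$. Write $f(\bar s_1,\dots,\bar s_m)=\tp_c^{\SA'}(\bar s_1\cdots\bar s_m)$.

Apply Lemma~\ref{lem:generic} once for each position $i\in[m]$, with the $i$th block as $\bar u$ and the concatenation of the others as $\bar v$. Taking all colours, we obtain a $c_1$-frame $(\SA_1,H)$ with $c_1\ge c$. Let $D=t^{c_1}$, which we may assume bounds the number of exceptions in each application.

\medskip\noindent\emph{The case $m=2$.}
Let $P_1$ and $P_2$ be $\equiv_{c_1}$-classes of blocks in $\SA_1$, of the given lengths. There are values $\gamma_1$ and $\gamma_2$ with the following properties. For every $\bar v\in P_2$, we have $f(\bar u,\bar v)=\gamma_1$ for all but at most $D$ blocks $\bar u\in P_1$. For every $\bar u\in P_1$, we have $f(\bar u,\bar v)=\gamma_2$ for all but at most $D$ blocks $\bar v\in P_2$. If both classes have more than $2D$ members, then each $\gamma_i$ is the value of $f$ on more than half of $P_1\times P_2$, so $\gamma_1=\gamma_2$.

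Let $\gamma=\gamma_1$ if $\abs{P_1}>2D$, and $\gamma=\gamma_2$ otherwise. Call a pair in $P_1\times P_2$ \emph{exceptional} if its value under $f$ is not $\gamma$. For both $i$, we have $\abs{P_i}\le2D$ or $\gamma=\gamma_i$. Hence, fixing either block of an exceptional pair in $P_1\times P_2$ leaves at most $2D$ choices for the other.

Let $\SA''=\SA_1$. To obtain $H'$ from $H$, for all classes $P_1,P_2$ and every exceptional pair, join the first entries of the two blocks if they are distinct. There are $t^{\bigO(1)}$ classes, so $H'$ has degree $t^{\bigO(1)}$. Being exceptional is $c_1$-invariant in $\SA_1$, so the edge relation of $H'$ is $(c_1+c)$-invariant. An $H'$-separated pair is not exceptional, and its value $\gamma$ depends only on the two classes.

\medskip\noindent\emph{The case $m\ge3$: construction.}
Apply the induction hypothesis to the $c_1$-frame $(\SA_1,H)$ to obtain a $c_2$-frame $(\SA_2,H_2)$. Let $P_1,\dots,P_m$ be $\equiv_{c_2}$-classes of blocks in $\SA_2$, of the given lengths. All $H_2$-separated choices of blocks from $m-1$ given classes have the same $c_1$-type in $\SA_1$. So, for each $i\in[m]$, there is a value $\gamma_i$ such that:
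\begin{itemize}
\item[$(*)$] If we fix $H_2$-separated blocks from the classes $P_j$ with $j\ne i$, then $f$ has the value $\gamma_i$ for all but at most $D$ choices of the $i$th block from $P_i$.
\end{itemize}
Apply the induction hypothesis again, now to $(\SA_2,H_2)$ viewed as a $(c_2+c)$-frame, to obtain a $c_3$-frame $(\SA_3,H_3)$. Let $\mu=t^{\bigO(1)}$ bound the number of blocks that touch a given block in $H_3$.

By Lemma~\ref{lem:generic} for $(c_2+c)$-frames, there is a number $E=t^{\bigO(1)}$, $E\ge2$, such that:
\begin{itemize}
\item[$(**)$] Let a relation $\bar w\in N(\bar u)$ between blocks of two fixed lengths be $(c_2+c)$-invariant in an expansion of $\SA_2$ by at most $c$ colours. Then the blocks $\bar u$ can be partitioned into at most $E$ parts such that $\abs{N(\bar u)\sdiff N(\bar u')}\le E$ whenever $\bar u$ and $\bar u'$ lie in the same part.
\end{itemize}
Indeed, the parts are given by the types in the colouring provided by that lemma. Set
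\[L=DE+1,\qquad K=EL^2D+1,\]
and call a block \emph{rare} if its $\equiv_{c_3}$-class in $\SA_3$ has at most $\mu(K+L+m)$ members. The set of elements that occur in rare blocks has size $t^{\bigO(1)}$ and is $(c_3+c)$-invariant in $\SA_3$. Let $\SA''=\SA_3$, and obtain $H'$ from $H_3$ by turning this set into a clique. For large enough $c'$, this is a $c'$-frame.

\medskip\noindent\emph{The case $m\ge3$: correctness.}
Let $\bar s_1,\dots,\bar s_m$ be $H'$-separated. At most one of these blocks is rare. After reordering the positions, in a way that depends only on the $c_3$-types of the blocks, we may assume that $\bar s_1$ and $\bar s_2$ are not rare. Let $P_i$ be the $\equiv_{c_2}$-class of $\bar s_i$ in $\SA_2$. We show that $f(\bar s_1,\dots,\bar s_m)=\gamma_1$, which proves the lemma.

Choose greedily a set $X$ of $K$ blocks from the $\equiv_{c_3}$-class of $\bar s_1$ and a set $Y$ of $L$ blocks from that of $\bar s_2$, such that these $K+L$ blocks together with $\bar s_3,\dots,\bar s_m$ are $H_3$-separated. Consider the values $f(\bar u,\bar v,\bar s_3,\dots,\bar s_m)$ for $(\bar u,\bar v)\in X\times Y$. Since $K,L>2D$, by~$(*)$ more than half of them equal $\gamma_1$, and more than half equal $\gamma_2$. Thus, $\gamma_1=\gamma_2$.

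Suppose that $f(\bar s_1,\dots,\bar s_m)\ne\gamma_1$. Let $\FF$ be the $\equiv_{c_2}$-class of $\bar s_1\cdots\bar s_m$ in $\SA_2$. Each member of $\FF$ is an $H_2$-separated sequence of blocks from $P_1,\dots,P_m$ whose value under $f$ differs from $\gamma_1=\gamma_2$. By~$(*)$, at most $D$ members of $\FF$ agree in all blocks except the first, and at most $D$ agree in all blocks except the second.

Write $\bar r$ for the possibly empty tuple $\bar s_4\cdots\bar s_m$. By the choice of $(\SA_3,H_3)$, for all $\bar u\in X$ and $\bar v\in Y$, we have $\bar u\bar v\bar r\equiv_{c_2+c}\bar s_1\bar s_2\bar r$ in $\SA_2$. So there is a block $\bar w_{\bar u,\bar v}$ with $\bar u\,\bar v\,\bar w_{\bar u,\bar v}\,\bar r\in\FF$. For every block $\bar u$ of the same length as $\bar s_1$, let
\[N(\bar u)=\{\bar w\mid\bar u\bar v\bar w\bar r\in\FF\text{ for some }\bar v\in Y\}.\]
We mark $Y$ and the entries of $\bar r$, using at most $c$ colours. Then $(**)$ applies to $N$, and one of its parts contains more than $L^2D$ members of $X$. Let $\bar u$ be one of them, and let $Z=\{\bar w_{\bar u,\bar v}\mid\bar v\in Y\}\subseteq N(\bar u)$.

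The bound for the second position gives $\abs Z\ge L/D>E$. The bound for the first position shows that each block lies in $N(\bar u')$ for at most $LD$ blocks $\bar u'$. Since $\abs Z\le L$, at most $L^2D$ of the sets $N(\bar u')$ meet $Z$. Hence, some $\bar u'$ in the same part as $\bar u$ has $N(\bar u')\cap Z=\emptyset$. Then $\abs{N(\bar u)\sdiff N(\bar u')}>E$, contradicting~$(**)$.
\end{proof}

It remains to iterate this construction until the components of a tuple stop growing.

\begin{proof}[Proof of Theorem~\ref{thm:decomposition}]
Start with $c_0=a$ and the $c_0$-frame $(\SA_0,H_0)$, where $\SA_0=\SA$ and $H_0$ has no edges. Given the $c_i$-frame $(\SA_i,H_i)$, apply Lemma~\ref{lem:independent} to it for every $m\in[a]$, and let the $c_{i+1}$-frame $(\SA_{i+1},H_{i+1})$ be a common extension of the results. Let $\SA'=\SA_a$ and $H=H_a$, and label every $H$-connected tuple of length at most $a$ by its $c_a$-type in $\SA'$. If $p$ is a large enough constant and $t\ge\tau_p(\SA)$, then all applications are valid, $H$ and $\lambda$ are $p$-invariant, and the degree and the number of labels are at most $t^p$.

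Let $\bar v$ and $\bar v'$ be tuples of length at most $a$ with the same partition into $H$-components and the same labels. Each $H_i$ is a subgraph of $H$ with a $c_a$-invariant edge relation. So the two tuples have the same partition $\pi_i$ into $H_i$-components, and corresponding $H_i$-components have the same $c_a$-type in $\SA'$. In the sequence $\pi_0,\dots,\pi_a$, each partition coarsens the previous one, and $\pi_0$ has at most $a$ parts. Hence, $\pi_i=\pi_{i+1}$ for some $i<a$. The $H_i$-components of either tuple are then $H_{i+1}$-separated. By Lemma~\ref{lem:independent}, the tuples have the same $c_i$-type in $\SA_i$, and thus the same atomic type in $\SA$. So $(H,\lambda)$ is a skeleton.

For $\tau_p(\SA)\le t\le n$, the construction takes polynomial time. It consists of a constant number of steps, each of which computes types of constant rank for tuples of constant length, makes greedy choices, applies Lemma~\ref{lem:separate}, or compares counts with fixed polynomials in $t$. The sets $X$, $Y$, and $N(\bar u)$ in the last part of the proof of Lemma~\ref{lem:independent} are not computed.

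The algorithm does not know $\tau_p(\SA)$. It runs the construction for $t=2,3,\dots$ within this polynomial time bound, and it checks directly whether the result is a skeleton of width at most $t^p$ with the required invariance. It returns the first result that passes, which happens for some $t\le\tau_p(\SA)$.
\end{proof}

\section{Learning on Structures with Few Types}
\label{sec:few}

We now derive the upper bounds. They hold for every structure, and the algorithms do not need to know its type number.

\begin{thm}
\label{thm:upper}
For every $\sigma$, there is a constant $c_\sigma$ with the following property. Fix $\sigma^+,k,\ell,\cbr,\cbw$, and an $\FOC$ formula $\phi(\bar x,\bar y)$ over $\sigma^+$. There is a constant $Q$ such that, for every $\sigma^+$-colouring $\SA^+$ of a $\sigma$-structure $\SA$ and $t=\tau_Q(\SA)$, after a preprocessing in time $n^{c_\sigma}\cdot t^{\bigO(1)}$, we can
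\begin{enumerate}
\item evaluate $\phi$ on any given tuple in time $t^{\bigO(1)}$,
\item solve $\LearnERM$ for $m$ examples in time $(t+m)^{\bigO(1)}$, and
\item solve $\LearnPAC$ in time $(t+1/\epsilon+\log(1/\delta))^{\bigO(1)}$.
\end{enumerate}
The returned hypotheses can be evaluated in time $t^{\bigO(1)}$. Furthermore, the VC dimension of $\phi$ in $\SA^+$ is $\bigO(\log t)$. The hidden constants depend only on the fixed data, and the algorithms are uniform in these data.
\end{thm}

The idea is to replace the range of every quantifier, and of every parameter, by a small weighted set of representatives. To find them, we use locality in the skeleton.

For a skeleton $(H,\lambda)$ of $\SA$, let $\SB$ be the following structure on $U$. Its relations are the edge relation of $H$, the colours of $\SA^+$, and, for every label and length, the set of tuples of this length with this label. The atomic type of a tuple in $\SB$ determines its atomic type in $\SA^+$. By Lemma~\ref{lem:basic}(5), $\equiv_q$ in $\SB$ refines $\equiv_q$ in $\SA^+$.

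Distances refer to $H$, and $N_r(\bar v)$ is the set of elements at distance at most $r$ from some entry of $\bar v$. The next lemma is a form of the well-known locality of counting logics~\cite{Lib00,KS17}. We include a proof of the version we need.

\begin{lem}
\label{lem:locality}
In $\SB$, the following holds for every $q\in\NN$.
\begin{enumerate}
\item If $\bar v\equiv_q\bar v'$ and $\bar w\equiv_q\bar w'$, and both $\dist(\bar v,\bar w)$ and $\dist(\bar v',\bar w')$ exceed $2^q$, then $\bar v\bar w\equiv_q\bar v'\bar w'$.
\item We have $\bar v\equiv_{q+1}\bar v'$ if and only if $\bar v\equiv_q\bar v'$ and there is a bijection $\pi\colon N_{2^q}(\bar v)\to N_{2^q}(\bar v')$ with $\bar ve\equiv_q\bar v'\pi(e)$ for all $e\in N_{2^q}(\bar v)$.
\end{enumerate}
\end{lem}

\begin{proof}
The $q$-type of a pair determines whether its distance is at most $2^q$. This follows by induction, considering the midpoint of a path. It gives the forward direction of~(2). Item~(1) holds for $q=0$, since the relations of $\SB$ contain only $H$-connected tuples.

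Assume~(1) for $q$, and let $\pi$ be as in~(2). It preserves the $q$-types of elements. So the complements of $N_{2^q}(\bar v)$ and $N_{2^q}(\bar v')$ contain equally many elements of each $q$-type, and $\pi$ extends to a permutation of $U$ that preserves $q$-types. By~(1), we have $\bar ve\equiv_q\bar v'\pi(e)$ for the additional elements $e$ as well. This proves~(2) for $q$.

Now assume both items for $q$, and let the tuples satisfy the hypothesis of~(1) for $q+1$. The sets $N_{2^q}(\bar v)$ and $N_{2^q}(\bar w)$ are disjoint, and likewise for $\bar v'$ and $\bar w'$. Let $\pi$ be the union of the two bijections given by~(2). For $e\in N_{2^q}(\bar v)$, the distances $\dist(\bar ve,\bar w)$ and $\dist(\bar v'\pi(e),\bar w')$ exceed $2^q$, so~(1) gives $\bar v\bar we\equiv_q\bar v'\bar w'\pi(e)$. The case $e\in N_{2^q}(\bar w)$ is symmetric. Also, $\bar v\bar w\equiv_q\bar v'\bar w'$ by~(1). By~(2), we obtain $\bar v\bar w\equiv_{q+1}\bar v'\bar w'$.
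\end{proof}

Define the \emph{$q$-name} of a tuple like its $q$-type in $\SB$, except that, in the step from $q$ to $q+1$, the multiset ranges only over $N_{2^q}(\bar v)$. By Lemma~\ref{lem:locality}(2), two tuples have the same $q$-name if and only if they have the same $q$-type in $\SB$. For fixed $q$, the name of an element can be computed in time polynomial in the width of the skeleton.

\begin{lem}
\label{lem:representatives}
Fix $\sigma^+$ and $r\in\NN$. There is a constant $Q$ such that, with $t=\tau_Q(\SA)$, a preprocessing in time $n^{c_\sigma}\cdot t^{\bigO(1)}$ yields a number $b$ with $2\le b\le t^{\bigO(1)}$ and allows the following. Given a tuple $\bar v$ of any length $s\ge0$, we compute in time $((s+1)b)^{\bigO(1)}$ a set $\Rep(\bar v)$ of at most $(s+1)b$ elements with weights. There is a map $\pi\colon U\to\Rep(\bar v)$ such that $\bar ve\equiv_r\bar v\pi(e)$ in $\SA^+$ for all $e\in U$, and each $e'\in\Rep(\bar v)$ has weight $\abs{\pi^{-1}(e')}$.
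\end{lem}

\begin{proof}
Compute $\SA'$ and $(H,\lambda)$ by Theorem~\ref{thm:decomposition}. This step depends only on $\SA$. Store the relations of $\SA^+$ and the labels in tables. Sort the elements by their $r$-names, and store the resulting classes with their sizes.

The relations of $\SB$ are $p$-invariant in the colouring that has the colours of both $\SA'$ and $\SA^+$. By Lemma~\ref{lem:basic}(5), there are at most $\tau_Q(\SA)$ classes, where $Q$ is $p+r$ plus the number of colours of $\SA^+$. Let $b\ge2$ be the least upper bound on the number of classes and the sizes of the sets $N_{2^r}(e)$ for $e\in U$.

Put every element of $N_{2^r}(\bar v)$ into $\Rep(\bar v)$ with weight $1$. From every class that has members outside $N_{2^r}(\bar v)$, add one such member, weighted by their number. It is found among the first $sb+1$ members of the class, and its weight is obtained by subtraction. The required map exists by Lemma~\ref{lem:locality}(1).
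\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $q$ be at least $\cbr\cdot\cbw$ and at least the product of the binding rank and the binding width of $\phi$. Use Lemma~\ref{lem:representatives} with $r=q+k+\ell+\abs{\bar y}$. From now on, types refer to $\SA^+$.

\medskip\noindent\emph{Evaluation.}
We evaluate $\phi$ recursively, binding one variable at a time. If $\bar v$ is the current assignment, then an existential quantifier ranges over $\Rep(\bar v)$, and a count becomes a weighted sum over $\Rep(\bar v)$. This is correct because all subexpressions are $r$-invariant by Lemma~\ref{lem:basic}(3). The recursion has constant depth and branching $\bigO(b)$, and all numbers fit into a constant number of words. This proves~(1). The same recursion computes the $j$-type $\theta$ of a tuple of constant length, for $j\le q$, and the formula $\chi_\theta$, in time $b^{\bigO(1)}$.

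\medskip\noindent\emph{Parameters.}
Let $\bar v$ have length $s$, and let $q+j\le r$. Let $\Rep^j(\bar v)$ consist of the tuples $\bar w'\in U^j$ with $w'_i\in\Rep(\bar vw'_1\cdots w'_{i-1})$ for all $i\in[j]$. There are at most $((s+j)b)^j$ of them. We claim that
\begin{equation}
\label{eq:parameters}
\text{for every $\bar w\in U^j$, some $\bar w'\in\Rep^j(\bar v)$ satisfies $\bar v\bar w\equiv_q\bar v\bar w'$.}
\end{equation}
To see this, choose the $w'_i$ in order, maintaining $\bar vw_1\cdots w_i\equiv_{q+j-i}\bar vw'_1\cdots w'_i$. In each step, Lemma~\ref{lem:basic}(2) gives a suitable element, which we then replace by its representative.

Let $\bar v$ be the concatenation of $m$ instances shattered by $\phi$, and let $j=\abs{\bar y}$. By~\eqref{eq:parameters}, we have $2^m\le((m\abs{\bar x}+j)b)^j$. Hence, $m\in\bigO(\log b)\subseteq\bigO(\log t)$.

\medskip\noindent\emph{Learning.}
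Let $q_0=\cbr\cdot\cbw$. For $\bar w\in U^\ell$ and a set $\Theta$ of $q_0$-types of $(k+\ell)$-tuples, consider the function that accepts $\bar u\in U^k$ if $\tp_{q_0}(\bar u\bar w)\in\Theta$. Let $\Hypo$ be the class of these functions. By Lemma~\ref{lem:basic}(3), we have $\Hypo^*\subseteq\Hypo$. By~\eqref{eq:parameters} for the empty tuple, there are at most $J=((k+\ell)b)^{k+\ell}$ such types.

Given a training sequence of length $m$, let $\bar v$ be the concatenation of its instances. For every $\bar w\in\Rep^\ell(\bar v)$, compute $\tp_{q_0}(\bar u\bar w)$ for each instance $\bar u$, and let $\Theta$ consist of the types that have more positive than negative examples. This choice is optimal for $\bar w$. By~\eqref{eq:parameters}, the best of these pairs $(\bar w,\Theta)$ minimises the training error over all of $\Hypo$. We return $\bar w$ and $\bigvee_{\theta\in\Theta}\chi_\theta$. This formula has length $b^{\bigO(1)}$ and binding rank at most $q_0$, so the recursion above evaluates it in time $b^{\bigO(1)}$. This proves~(2).

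Finally, if $\Hypo$ shatters $m$ instances, then~\eqref{eq:parameters} gives $2^m\le((km+\ell)b)^\ell\cdot2^J$. So the VC dimension of $\Hypo$ is at most a fixed polynomial in $b$, which the algorithm can compute. Drawing as many examples as Theorem~\ref{thm:vc}(1) requires and running the algorithm for~(2) proves~(3).
\end{proof}

\section{Learning on Structures with Many Types}
\label{sec:many}

Next, we show that many types allow us to encode arbitrary graphs. We use the fact that counting types can be ordered definably, which goes back to Immerman and Lander~\cite{IL90}; see also~\cite{Ott97}. Graphs are then encoded in a linear order by counting, in the spirit of the hardness result for strings in~\cite{GS18}.

\begin{thm}
\label{thm:encode}
For every $q\ge1$, there is an $\FOC$ formula $\eta_q(x,y)$ over $\sigma$ and $q+3$ colours that uses only the predicate $\Pex$ and has the following property. Let $\SA$ be a $\sigma$-structure and let $v\ge1$ with $v^2\le\tau_q(\SA)$. There are distinct elements $e_0,\dots,e_{v^2-1}$ and a choice of the first $q+2$ colours such that, for every choice $F$ of the last colour and all $0\le i,j<v$,
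\[\eta_q[e_i,e_j]\text{ holds}\iff e_{iv+j}\in F.\]
\end{thm}

\begin{proof}
Consider structures over $\sigma$ and $q$ colours. For all $j$ and $k$, we construct a formula $\bar x\prec_j\bar y$ on $k$-tuples that defines a strict linear order on the $j$-types in every such structure. Then $\bar x\equiv_j\bar y$ is defined by incomparability.

For $j=0$, fix any order of the finitely many atomic types. For the step to $j+1$, let $\bar z$ have length $k+1$, and let $m(\bar x,\bar z)$ be the term $\#(u).(\bar xu\equiv_j\bar z)$. Let $\bar x\prec_{j+1}\bar y$ say that either $\bar x\prec_j\bar y$, or $\bar x\equiv_j\bar y$ and
\[\exists\bar z\,\Bigl(m(\bar x,\bar z)<m(\bar y,\bar z)\ \land\ \forall\bar z'\,\bigl(\bar z'\prec_j\bar z\to m(\bar x,\bar z')=m(\bar y,\bar z')\bigr)\Bigr).\]
This compares the multisets in the $(j+1)$-types lexicographically.

Now choose $q$ colours of $\SA$ that give $\tau_q(\SA)$ different $q$-types of elements, and choose elements $e_0\prec_q\dots\prec_qe_{v^2-1}$. Let a new colour $S$ mark all of them, and let a new colour $V$ mark $e_0,\dots,e_{v-1}$. The term $\rho(x)=\#(u).(S(u)\land u\prec_qx)$ has the value $i$ at $e_i$. We let $\eta_q(x,y)$ be
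\[\exists z\,\bigl(S(z)\land F(z)\land\rho(z)=\rho(x)\cdot\#(u).V(u)+\rho(y)\bigr).\qedhere\]
\end{proof}

Together with Theorem~\ref{thm:upper}, this yields the classification.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\CC$ has few types. In Theorem~\ref{thm:upper}, we then have $t^{\bigO(1)}=n^{o(1)}$ and $\log t=o(\log n)$. This gives~(3) with $c=c_\sigma+1$, and hence~(2). It also gives~(4), and model checking in time $f(\phi)\cdot n^{c_\sigma+1}$.

Now suppose that $\CC$ does not have few types. There are $q\ge1$, $\alpha>0$, and arbitrarily large $\SA\in\CC$ with $\tau_q(\SA)\ge n^\alpha$. We consider these structures.

In a suitable colouring, $\tau_q(\SA)$ elements have pairwise different $q$-types. By Lemma~\ref{lem:basic}(4), the concept class for $k=1$, $\ell=0$, $\cbr=q$, and $\cbw=1$ shatters them. By Theorem~\ref{thm:vc}(2), learning needs at least $n^\alpha/2$ examples. So~(2) and~(3) fail.

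Let $v=\lfloor n^{\alpha/2}\rfloor$ and $h=\lfloor\log v\rfloor-1$. The membership graph between an $h$-element set and its subsets has at most $v$ vertices. By Theorem~\ref{thm:encode}, the formula $\eta_q$ has VC dimension at least $h$ in a colouring of $\SA$. So~(4) fails.

Finally, assume that model checking takes time $f(\phi)\cdot n^c$. We use the standard reduction from satisfiability to domination. Fix a constant $r$, and let $s=\lfloor(r\alpha/4)\log n\rfloor$. Split $s$ Boolean variables into $r$ groups of size at most $\lceil s/r\rceil$. A 3-CNF formula $\psi$ in these variables gives a directed graph with one vertex for each assignment to a single group and one vertex for each possible clause. There is an edge from an assignment to a clause if the assignment satisfies the clause or the clause does not occur in $\psi$. For large $n$, the number of vertices is at most $2rn^{\alpha/4}+8s^3\le v$.

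Encode this graph in $\SA$ by Theorem~\ref{thm:encode}, with further colours $G_1,\dots,G_r$ for the assignments to each group and $C$ for the clauses. Then $\psi$ is satisfiable if and only if the colouring satisfies
\[\exists x_1\cdots\exists x_r\Bigl(\bigwedge_{i\in[r]}G_i(x_i)\land\forall y\,\Bigl(C(y)\to\bigvee_{i\in[r]}\eta_q(x_i,y)\Bigr)\Bigr).\]
Only the colour $F$ depends on $\psi$, and each of its bits is a constant or a negated input bit. Simulating the model-checking algorithm therefore gives circuits of size $\bigO(n^{c'})$, where the exponent $c'$ does not depend on $r$. We have $n^{c'}\le2^{4c'(s+1)/(r\alpha)}$. For every $\gamma>0$, a large enough $r$ thus gives circuits of size less than $2^{\gamma s}$ for infinitely many $s$. This contradicts the non-uniform Exponential Time Hypothesis.
\end{proof}

\begin{rem}
The colours cannot be dropped from the hardness statement of Theorem~\ref{thm:main}, even for hereditary classes. Linear orders do not have few types. However, there is only one linear order of each size up to isomorphism, so a circuit can store the truth value of a sentence on it.
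\end{rem}

\section{Hereditary Classes}
\label{sec:hereditary}

In this section, we prove Theorem~\ref{thm:main-hereditary}. We need a small obstruction to structurally bounded degree, which we obtain from a theorem of Laskowski and Terry. A formula $\psi(\bar z)$, possibly with parameters, is \emph{mutually algebraic} in a structure if there is a number $K$ such that every value of any one variable in $\bar z$ extends to at most $K$ satisfying tuples.

\begin{thmC}[\cite{LT20}]
\label{thm:arrays}
Let $\SM$ be a possibly infinite $\sigma$-structure. Suppose there are $m$ and $N$ such that, for every $k\in[a]$ and every finite set $D$ of elements, at most $N$ atomic types of $k$-tuples over $D$ are realised by $m$ pairwise disjoint tuples. Then every atomic formula is equivalent in $\SM$ to a Boolean combination of mutually algebraic formulas.
\end{thmC}

An \emph{$s$-system} in a structure consists of a finite set $D$ and $s$ families, each of $s$ pairwise disjoint $k$-tuples, for some $k\in[a]$. We require that two of these tuples have the same atomic type over $D$ if and only if they belong to the same family.

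\begin{lem}
\label{lem:systems}
If $\CC$ does not have structurally bounded degree, then for every $s$, some structure in $\CC$ contains an $s$-system.
\end{lem}

\begin{proof}
For every $i$, let $\SA_i\in\CC$ have no skeleton of width at most $i$, and let $\SM$ be a non-principal ultraproduct of these structures. Suppose that every atomic formula is a Boolean combination of mutually algebraic formulas in $\SM$. By \L{}o\'s's theorem, the same finitely many formulas work in infinitely many $\SA_i$, with suitable parameters and the same bound $K$.

In such an $\SA_i$, join two distinct elements if they occur together in a tuple that satisfies one of these formulas. Label each connected tuple of length at most $a$ by its equalities and by the truth values of the formulas on its subtuples. The formulas are false on tuples that are not connected. So this is a skeleton whose width is bounded independently of $i$, a contradiction.

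Thus, the hypothesis of Theorem~\ref{thm:arrays} fails for $m=N=s$, and $\SM$ contains an $s$-system. This is expressed by an existential sentence, which then holds in some $\SA_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-hereditary}, first part]
Suppose that $\CC$ has structurally bounded degree. For a bounded number of colours, the structures $\SB$ from Section~\ref{sec:few} have bounded degree and boundedly many relations. So there are boundedly many $q$-names of elements, and $\tau_q$ is bounded on $\CC$ for every $q$. In particular, $\CC$ has few types, and Theorem~\ref{thm:upper} gives the constant bounds.

Conversely, suppose that $\CC$ is hereditary and does not have structurally bounded degree. Take an $s$-system from Lemma~\ref{lem:systems}. For every two families, choose an atomic formula that distinguishes them, with at most $a$ parameters from $D$. Let $\SA\in\CC$ be the substructure induced by these parameters and the entries of the tuples. Then $s\le\abs\SA\le2as^2$.

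Let $d=\tau_p(\SA)^p$, and let $\SB$ be the structure associated with the skeleton from Theorem~\ref{thm:decomposition}. Let $s'=d^{\bigO(1)}$ exceed the number of atomic types of $k$-tuples in $\SB$. Assume that $s>(d+1)as'^2$. The first $s'$ families are distinguished using at most $as'^2$ parameters. The tuples of a family are disjoint, so each of these families has a member that touches none of those parameters. Two of these members have the same atomic type in $\SB$. They then have the same atomic type over the parameters in $\SB$, and hence in $\SA$, which is a contradiction.

Therefore, $s\le\tau_p(\SA)^{\bigO(1)}$, and so $\tau_p(\SA)\ge\abs\SA^{\Omega(1)}$. Since $s$ was arbitrary, $\CC$ does not have few types.
\end{proof}

For graphs, we can replace the colours by the sizes of twin classes. Vertices $x$ and $y$ are \emph{twins} if they have the same neighbours outside $\{x,y\}$. This is an $\FO$-definable equivalence relation, so the size $z(x)$ of the class of $x$ is a counting term.

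\begin{proof}[Proof of Theorem~\ref{thm:main-hereditary}, second part]
Apply Lemma~\ref{lem:systems} with $a=2$. In an $s$-system with $s\ge2$, the tuples avoid $D$. The atomic type of a pair over $D$ is determined by the atomic types of its two entries over $D$ and by whether they are equal, adjacent, or neither. So we can project to one coordinate and keep $\Omega(\sqrt s)$ families with different types.

Hence, for every $s$, some graph in $\CC$ contains disjoint sets $P_1,\dots,P_s$ of $s$ vertices each and, outside these sets, not necessarily distinct vertices $b_{ij}$ for $i<j$, with the following properties. Each $b_{ij}$ is adjacent to all or none of each $P_l$, and it is adjacent to exactly one of $P_i$ and $P_j$.

By Ramsey's theorem and its bipartite version, starting from a larger configuration, we may assume that each $P_i$ is a clique or an independent set, and that any two of these sets are joined completely or not at all. Now consider the four-element sets of indices. The \emph{pattern} of such a set records, relative to the order of its indices, all adjacencies and equalities among the corresponding sets $P_i$ and vertices $b_{ij}$, including those within each $P_i$. By Ramsey's theorem again, we may assume that all four-element sets have the same pattern. One pattern occurs for infinitely many $s$, and we fix it.

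For $s\ge4$ and any sizes $\abs{P_1},\dots,\abs{P_s}\ge2$, this pattern describes a graph on the sets $P_i$ and the vertices $b_{ij}$. This graph can be constructed in polynomial time, and it belongs to $\CC$ by heredity. Each $P_i$ is contained in a twin class, and these classes are distinct because of the $b_{ij}$. Which of the fewer than $s^2$ vertices $b_{jl}$ lie in the class of $P_i$ does not depend on the chosen sizes. So we can give these $s$ classes any prescribed sizes of at least $s^2+2$, while all other classes have fewer than $s^2$ members.

Let $G$ be a graph with vertex set $[v]$, where $v\ge4$. Let $s=v+\abs{E(G)}$ and $B=4s^2+4v^3$, and set
\[n_i=B+3v^2i+i^2\qquad\text{for }i\in[v].\]
Then $B<n_i<2B$. The sum $n_i+n_j$ determines $i+j$ and $i^2+j^2$, and thus $\{i,j\}$. Prescribe one class of size $n_i$ for each vertex $i$ and one class of size $n_i+n_j$ for each edge $\{i,j\}$.

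A vertex $x$ lies in a prescribed class if and only if $z(y)<4z(x)$ for all $y$. Among these vertices, $x$ represents a vertex of $G$ if and only if $z(x)<2z(y)$ for all $y$ in prescribed classes. Two such vertices $x,y$ represent the same vertex of $G$ if and only if $z(x)=z(y)$. They represent adjacent vertices if and only if $\exists u\,(z(u)=z(x)+z(y))$.

These are fixed $\FOC$ formulas. Substituting them into an $\FO$ sentence reduces $\FO$ model checking on all graphs to $\FOC$ model checking on $\CC$ in polynomial time, with a new sentence that depends only on the old one. This proves $\AW$-hardness. The formula for adjacency has unbounded VC dimension on $\CC$, since $G$ is arbitrary.
\end{proof}

\section{Conclusion}

We have classified the classes of relational structures on whose colourings first-order logic with counting can be PAC-learned and evaluated efficiently. Either the colourings have few types, and then the structures have skeletons of small width that support fast algorithms, or they encode all graphs with polynomial overhead. For hereditary classes, the limit is structurally bounded degree. Hence, algorithms for richer hereditary classes have to restrict the logic, as those for $\FOC_1$ and clique-guarded $\FOC$ do.

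Our preprocessing takes polynomial time, with an exponent that depends on the signature. It is open whether almost linear time suffices on all classes with few types. Furthermore, our lower bounds for learning concern generalisation, so they do not apply to the task of merely finding a consistent hypothesis. A classification for that task, extending the result of~\cite{vB25} for polylogarithmic degree, remains to be found.

\begin{thebibliography}{GHO$^+$20}

\bibitem[vB25]{vB25}
S.~van Bergerem.
Learning concepts definable in first-order logic with counting.
\emph{Logical Methods in Computer Science}, 21(3:9), 2025. Extended abstract in LICS 2019. arXiv:1909.03820.

\bibitem[vBGR22]{vBGR22}
S.~van Bergerem, M.~Grohe, and M.~Ritzert.
On the parameterized complexity of learning first-order logic.
In \emph{PODS}, 2022.

\bibitem[vBLS26]{vBLS26}
S.~van Bergerem, J.~F. Lange, and N.~Schweikardt.
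Complexity of clique-guarded first-order logic with counting.
In \emph{MFCS}, 2026. arXiv:2606.24848.

\bibitem[vBS25]{vBS25}
S.~van Bergerem and N.~Schweikardt.
On the VC dimension of first-order logic with counting and weight aggregation.
In \emph{CSL}, 2025.

\bibitem[BL22]{BL22}
S.~Braunfeld and M.~C. Laskowski.
Worst-case expansions of complete theories.
\emph{Model Theory}, 1, 2022.

\bibitem[DMT24]{DMT24}
J.~Dreier, N.~M\"ahlmann, and S.~Toru\'nczyk.
Flip-breakability: a combinatorial dichotomy for monadically dependent graph classes.
In \emph{STOC}, 2024.

\bibitem[DMT26]{DMT26}
J.~Dreier, N.~M\"ahlmann, and S.~Toru\'nczyk.
First-order model checking on monadically dependent graph classes.
arXiv:2611.08143, 2026.

\bibitem[Erd45]{Erd45}
P.~Erd\H{o}s.
On a lemma of Littlewood and Offord.
\emph{Bulletin of the American Mathematical Society}, 51, 1945.

\bibitem[FG06]{FG06}
J.~Flum and M.~Grohe.
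\emph{Parameterized Complexity Theory}.
Springer, 2006.

\bibitem[GHO$^+$20]{GHOLR20}
J.~Gajarsk\'y, P.~Hlin\v{e}n\'y, J.~Obdr\v{z}\'alek, D.~Lokshtanov, and M.~S. Ramanujan.
A new perspective on FO model checking of dense graph classes.
\emph{ACM Transactions on Computational Logic}, 21(4), 2020.

\bibitem[GKS17]{GKS17}
M.~Grohe, S.~Kreutzer, and S.~Siebertz.
Deciding first-order properties of nowhere dense graphs.
\emph{Journal of the ACM}, 64(3), 2017.

\bibitem[GLR17]{GLR17}
M.~Grohe, C.~L\"oding, and M.~Ritzert.
Learning MSO-definable hypotheses on strings.
In \emph{ALT}, 2017.

\bibitem[GR17]{GR17}
M.~Grohe and M.~Ritzert.
Learning first-order definable concepts over structures of small degree.
In \emph{LICS}, 2017.

\bibitem[GS18]{GS18}
M.~Grohe and N.~Schweikardt.
First-order query evaluation with cardinality conditions.
In \emph{PODS}, 2018.

\bibitem[GT04]{GT04}
M.~Grohe and G.~Tur\'an.
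Learnability and definability in trees and similar structures.
\emph{Theory of Computing Systems}, 37(1), 2004.

\bibitem[Hel96]{Hel96}
L.~Hella.
Logical hierarchies in PTIME.
\emph{Information and Computation}, 129(1), 1996.

\bibitem[IL90]{IL90}
N.~Immerman and E.~Lander.
Describing graphs: a first-order approach to graph canonization.
In \emph{Complexity Theory Retrospective}. Springer, 1990.

\bibitem[KS17]{KS17}
D.~Kuske and N.~Schweikardt.
First-order logic with counting.
In \emph{LICS}, 2017.

\bibitem[KT10]{KT10}
S.~Kreutzer and S.~Tazari.
Lower bounds for the complexity of monadic second-order logic.
In \emph{LICS}, 2010.

\bibitem[Las13]{Las13}
M.~C. Laskowski.
Mutually algebraic structures and expansions by predicates.
\emph{Journal of Symbolic Logic}, 78(1), 2013.

\bibitem[Lib00]{Lib00}
L.~Libkin.
Logics with counting and local properties.
\emph{ACM Transactions on Computational Logic}, 1(1), 2000.

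\bibitem[LT20]{LT20}
M.~C. Laskowski and C.~A. Terry.
Uniformly bounded arrays and mutually algebraic structures.
\emph{Notre Dame Journal of Formal Logic}, 61(2), 2020. arXiv:1803.10054.

\bibitem[Ott97]{Ott97}
M.~Otto.
\emph{Bounded Variable Logics and Counting}.
Springer, 1997.

\bibitem[SB14]{SB14}
S.~Shalev-Shwartz and S.~Ben-David.
\emph{Understanding Machine Learning: From Theory to Algorithms}.
Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
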